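\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,fullpage}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\comb}{\mathrm{comb}}
\newcommand{\pp}{\mathbf{p}}
\DeclareMathOperator{\sys}{sys}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{\textsc{Tails and moments of the unit ball of measured foliations on bordered surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\BB^{\comb}_{g,n}$ be the Thurston volume of the unit ball for the length function of a metric ribbon graph. For non-resonant boundary lengths, Borot, Charbonnier, Delecroix, Giacchetto and Wheeler found the exponent $s^*$ at which its powers cease to be integrable for the Kontsevich measure. We prove, for all boundary lengths, that the measure of $\{\BB^{\comb}_{g,n}>x\}$ is asymptotic to $Cx^{-s^*}(\log x)^{\nu^*-1}$, and we compute $\nu^*$. The proof also covers hyperbolic surfaces with long boundaries. There it gives an asymptotic equivalent for every finite moment, which answers a question of the same authors.
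\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Measured foliations and moduli spaces}

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with $n\geq1$ labelled boundary components. We put
\[
N=3g-3+n,\qquad d=2N,\qquad k=\lfloor n/2\rfloor,
\]
and assume $N\geq1$. Let $\MF_\Sigma$ be the space of measured foliations without boundary-parallel leaves. Its integral points are the multicurves, and counting them defines the Thurston measure $\mu_{\rm Th}$.

Fix boundary lengths $L\in\RR_+^n$, where $\RR_+=(0,\infty)$. Hyperbolic metrics with geodesic boundary form the moduli space $\MM_{g,n}(L)$, with its Weil--Petersson measure $\mu_{\rm WP}$. Metric ribbon graphs form the moduli space $\MM^{\comb}_{g,n}(L)$, with its Kontsevich measure $\mu_{\rm K}$. A marked structure $X$ of either kind has a length function $\ell_X$ on $\MF_\Sigma$, and
\[
\BB(X)=\mu_{\rm Th}\big(\{\lambda\in\MF_\Sigma\mid\ell_X(\lambda)\leq1\}\big)
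\]
is the leading coefficient in the count of multicurves of bounded length. We write $\BB_{g,n}$ and $\BB^{\comb}_{g,n}$ for the induced functions on the two moduli spaces.

\subsection{Tails in the combinatorial ensemble}

For surfaces with cusps, Mirzakhani \cite{Mir08} estimated $\BB_{g,n}$ in terms of short geodesics, and Arana-Herrera and Athreya \cite{AHA} proved that it is square-integrable. The function $\BB^{\comb}_{g,n}$ was introduced in \cite{ABCGLW}, and it is less integrable. To state the known result and ours, we define two numbers:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{lcc}
\toprule
 & s^*_{g,n} & \nu^*_{g,n}\\
\midrule
g=0,\ 4\leq n\leq7,\ \text{ or }(g,n)=(1,1) & 2 & N\\
g=0,\ n\geq8 & \frac43+\frac{2}{3(k-2)} & 1\\
g=1,\ n\geq2 & \frac43 & k\\
g=2,\ n=1 & \frac43 & 2\\
g\geq3,\ n=1 & 1+\frac1{3(2g-3)} & 1\\
g\geq2,\ n\geq2 & 1+\frac1{3(2g-1)} & 1\\
\bottomrule
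\end{array}
\]
The vector $L$ is \emph{non-resonant} if no non-trivial combination of the $L_i$ with coefficients in $\{-1,0,1\}$ vanishes.

\begin{thm}[{\cite[Theorem 1.2]{BCDGW}}]\label{thm:old}
If $L$ is non-resonant, then $(\BB^{\comb}_{g,n})^s$ is $\mu_{\rm K}$-integrable if and only if $s<s^*_{g,n}$.
\end{thm}

The hypothesis excludes, for instance, two boundaries of equal length. We remove it, and we replace the threshold by the exact tail of the distribution. Subscripts $g,n$ are dropped when no confusion can arise.

\begin{thm}\label{thm:tail}
There is a continuous function $C_{g,n}\colon\RR_+^n\to\RR_+$ such that, for every $L\in\RR_+^n$,
\[
\mu_{\rm K}\big(\{\GG\in\MM^{\comb}_{g,n}(L)\mid\BB^{\comb}_{g,n}(\GG)>x\}\big)\sim C_{g,n}(L)\,\frac{(\log x)^{\nu^*-1}}{x^{s^*}}\qquad(x\to\infty).
\]
Moreover $(\BB^{\comb}_{g,n})^s$ is integrable if and only if $s<s^*$, and
\[
\int_{\MM^{\comb}_{g,n}(L)}(\BB^{\comb}_{g,n})^s\,\dd\mu_{\rm K}\sim\frac{s^*\,(\nu^*-1)!\;C_{g,n}(L)}{(s^*-s)^{\nu^*}}\qquad(s\uparrow s^*).
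\]
\end{thm}

The last asymptotic was computed in \cite{BCDGW} for the one-holed torus, from an explicit formula for $\BB^{\comb}_{1,1}$. Our proof does not use Theorem~\ref{thm:old}, nor the polytopes from which it is derived. It has three ingredients:
\begin{itemize}
\item a two-sided estimate of $\BB$ in terms of a short pants decomposition, uniform in $L$ and valid in both geometries (Proposition~\ref{prop:size});
\item the convergence of $\BB$, normalised by this estimate, along any degeneration with several scales (Proposition~\ref{prop:limit});
\item the classification of the curve systems whose shrinking contributes most (Proposition~\ref{prop:dominant}).
\end{itemize}
The logarithms appear because several such systems can be nested and shrink at different rates.

\subsection{Hyperbolic surfaces with large boundaries}

On a typical surface of $\MM_{g,n}(\beta L)$ with $\beta$ large, $\BB_{g,n}$ has order $\beta^{-d}$, and the moduli space has volume of order $\beta^d$. We therefore consider\footnote{In the arXiv version of \cite{BCDGW} the exponent of the normalising factor is printed with the opposite sign.}
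\[
Z_\beta(s)=\beta^{d(s-1)}\int_{\MM_{g,n}(\beta L)}\BB_{g,n}^s\,\dd\mu_{\rm WP}.
\]
The rescaled Weil--Petersson form converges to the Kontsevich form \cite{Mon09,Do}; see \cite{AHC,Tal} for finer comparisons of the measures. In \cite[Section 1.3]{BCDGW} this is combined with Fatou's lemma to bound $\liminf Z_\beta(s)$ from below by the combinatorial moment. The authors leave open whether equality holds for $s<s^*$, and ask for an asymptotic equivalent for all $s$. We settle both questions.

For $s<2$, put $\sigma=3(s-1)$ and
\begin{equation}\label{eq:kappa}
\kappa(s)=\begin{cases}
0&\text{if }g=0,\ n\leq7,\text{ or }(g,n)=(1,1),\\
\max\{0,\ (k-2)\sigma-k\}&\text{if }g=0,\ n\geq8,\\
\max\{0,\ (2g-1)\sigma-1,\ (2g-2+k)\sigma-k\}&\text{if }g\geq1,\ n\geq2,\\
\max\{0,\ (2g-3)\sigma-1,\ (2g-2)\sigma-2\}&\text{if }g\geq2,\ n=1,
\end{cases}
\end{equation}
\begin{equation}\label{eq:nu}
\nu(s)=\begin{cases}
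\nu^*&\text{if }s=s^*,\\
k-1&\text{if }s=\frac43,\ g\geq2,\ n\geq2,\\
1&\text{if }s=\frac43,\ g\geq3,\ n=1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Let also $q_{g,n}=\lceil n/2\rceil$, with the exceptions $q_{0,4}=1$, $q_{0,5}=2$, and $q_{g,1}=2$ for $g\geq2$.

\begin{thm}\label{thm:hyp}
Fix $L\in\RR_+^n$ and $s\in\RR$, and let $\beta\to\infty$.
\begin{enumerate}
\item[(A)] If $s<s^*$, then $Z_\beta(s)$ converges to $\int_{\MM^{\comb}_{g,n}(L)}(\BB^{\comb}_{g,n})^s\,\dd\mu_{\rm K}$.
\item[(B)] If $s^*\leq s<2$, then $Z_\beta(s)\sim c_{g,n}(L,s)\,\beta^{\kappa(s)}(\log\beta)^{\nu(s)}$.
\item[(C)] If $s=2$, then $Z_\beta(2)\sim c_{g,n}(L,2)\,\beta^{d-q_{g,n}}$.
\item[(D)] If $s>2$, then $Z_\beta(s)=+\infty$ for every $\beta$.
\end{enumerate}
The constants $c_{g,n}(L,s)$ are positive and finite.
\end{thm}

Thus, besides $s^*$, there can be a second transition at $s=4/3$. The exponent jumps at $s=2$, where geodesics of length $e^{-\Theta(\beta)}$ take over. Part (D) is the expected extension of Mirzakhani's result and is included for completeness.

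The constants in both theorems are obtained as finite sums of convergent integrals. We reduce some of them to integrals over smaller moduli spaces in Proposition~\ref{prop:constants}. We do not have closed forms in general.

\subsection{Organisation of the paper}

Section~\ref{sec:lengths} estimates lengths in Fenchel--Nielsen coordinates and deduces the order of magnitude of $\BB$. In Section~\ref{sec:moments} we construct a partition of unity, study degenerations, and prove Theorems~\ref{thm:tail} and~\ref{thm:hyp}. An elementary integration lemma is kept for Appendix~\ref{app}.

\section{Lengths of multicurves}\label{sec:lengths}

\subsection{Background}

A \emph{curve} is an isotopy class of simple closed curves that is neither trivial nor boundary-parallel. A \emph{system} is a possibly empty set of distinct disjoint curves. We set $\eta=1$ for hyperbolic structures and $\eta=0$ for combinatorial ones. Until Section~\ref{sec:main}, the constants in $O(\cdot)$, $\gtrsim$ and $\asymp$ depend only on $(g,n)$.

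\paragraph{Dehn--Thurston coordinates.}
Fix a pants decomposition $P=\{\gamma_1,\dots,\gamma_N\}$ with seams. The intersection numbers $m_i\geq0$ and the twists $t_i\in\RR$, with $(0,t_i)$ identified to $(0,-t_i)$, parametrise $\MF_\Sigma$, and $\dd\mu_{\rm Th}=2^{-(2g-3+n)}\prod_i\dd m_i\,\dd t_i$ \cite{PH,AHA}. We write $\|\lambda\|=\sum_i(m_i+|t_i|)$.

Let $Y$ be a component of $\Sigma$ cut along some curves of $P$. On $Y$ we also allow arcs, so each boundary component carries a coordinate $m_i$ but no twist. The endpoints of arcs are free to move on $\partial Y$. Hyperbolic length extends to a function $\ell_Y(\lambda)$ which is jointly continuous in the metric and in $\lambda$, and homogeneous in $\lambda$ (see \cite{Bon,LS}; for arcs, double $Y$). Homogeneous inequalities for lengths can thus be checked on integral points.

\paragraph{Fenchel--Nielsen coordinates.}
In both geometries $P$ defines lengths $\ell_i$ and twists $\tau_i$. We call $\pp=(L,\ell,\tau)$ the \emph{parameter} of the structure, and similarly for $Y$. One has $\dd\mu_{\rm WP}=\prod_i\dd\ell_i\dd\tau_i$ \cite{Wol,Mir07}. We use the following facts from \cite[Theorems A1, A2 and C1]{ABCGLW}.
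\begin{itemize}
\item For each $L$, the coordinates $(\ell,\tau)$ embed the combinatorial Teichm\"uller space as a subset of full measure of $\RR_+^N\times\RR^N$, and $\dd\mu_{\rm K}=\prod_i\dd\ell_i\dd\tau_i$. We ignore the complementary null set.
\item If $\GG$ has parameter $\pp$, the hyperbolic surface with spine $\beta\GG$ has parameter $\beta(\pp+o(1))$ as $\beta\to\infty$. The length of any curve on it, divided by $\beta$, tends to its length on $\GG$.
\end{itemize}
Put $\theta_i=\tau_i/\ell_i$. If $f(X,P)\geq0$ is a mapping class group invariant function of a structure and an ordered pants decomposition, then unfolding \cite{Mir07,ABCGLW} gives
\begin{equation}\label{eq:unfold}
\int\sum_Pf(X,P)\,\dd\mu(X)=\sum_{[P]}c_P\int_{\RR_+^N\times[0,1]^N}f\,\prod_i\ell_i\,\dd\ell_i\,\dd\theta_i .
\end{equation}
The left side is an orbifold integral over either moduli space. The sum on the right is over the finitely many orbits, and $c_P^{-1}$ is the index of the twist group of $P$ in its stabiliser. From now on we choose seams so that $0\leq\tau_i\leq\ell_i$.

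\paragraph{Two facts from hyperbolic geometry.}
The geodesics $\gamma_i$ have disjoint collars of half-width equal to $\operatorname{arcsinh}(1/\sinh(\ell_i/2))$ \cite{Bus}. A hyperbolic surface $Y$ with geodesic boundary has a pants decomposition whose curves have length at most $\max\{\ell(\partial Y),\operatorname{area}(Y)\}$ \cite[Theorem 1.1]{Par}; we call this the Bers bound.

\subsection{Broken geodesics}

Estimating lengths by broken geodesics is classical, see \cite{DS,LS}, and the first lemma below is a uniform version of the comparison with measured foliations in \cite[Expos\'e 8]{FLP}. We give proofs because we need error terms that hold for all lengths.

In a hyperbolic pair of pants with boundary lengths $2a,2b,2c$, the simple orthogeodesic joining the first two boundaries has length $h$ given by
\begin{equation}\label{eq:seam}
\sinh^2\tfrac h2=\frac{\cosh c+\cosh(a-b)}{2\sinh a\sinh b},\qquad
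\cosh^2\tfrac h2=\frac{\cosh c+\cosh(a+b)}{2\sinh a\sinh b}.
\end{equation}
For the simple orthogeodesic joining the first boundary to itself,
\begin{equation}\label{eq:self}
\sinh^2\tfrac h2=\frac{\cosh^2b+\cosh^2c+2\cosh a\cosh b\cosh c}{\sinh^2a},\qquad
\sinh\zeta=\frac{\cosh b}{\sinh\frac h2},
\end{equation}
where $\zeta\in[0,a]$ is the distance from its feet to the foot of the previous one. These follow from the hexagon and pentagon formulas \cite[Chapter 2]{Bus}. If two lines in $\mathbb H^2$ have a common perpendicular of length $h$, the distance $D(x,x')$ between the points at signed distances $x,x'$ from its feet satisfies
\begin{equation}\label{eq:D}
\begin{split}
\cosh D&=\cosh^2\tfrac h2\,\cosh(x-x')+\sinh^2\tfrac h2\,\cosh(x+x')\\
&=(\cosh h-1)\cosh x\cosh x'+\cosh(x-x').
\end{split}
\end{equation}

Let $\lambda$ be an integral point on a hyperbolic $Y$. The curves of $P$ cut its components, other than those in $P$, into at most $\sum m_i$ segments. Let each crossing point and each endpoint slide along its geodesic, and call $y\in\RR$ its lifted position. Then
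\begin{equation}\label{eq:min}
\ell_Y(\lambda)=\sum_{m_i=0}|t_i|\ell_i+\min_y\sum_{\text{segments}}D\big(\pm(y-f),\pm(y'-f')\big),
\end{equation}
where $f,f'$ are the positions of the feet of the orthogeodesic homotopic to the segment. On $\partial Y$ we take $f=0$. On $\gamma_i$, each foot has the form $\epsilon\tau_i+j\ell_i/2+\epsilon'\zeta$, where $\epsilon,\epsilon'\in\{0,\pm1\}$ and $j\in\mathbb Z$ depend only on $\lambda$. Each strand winds $|t_i|/m_i+O(1)$ times around $\gamma_i$. Hence we may take $j=O(1+|t_i|/m_i)$, and the two feet attached to one crossing of $\gamma_i$ are at distance
\begin{equation}\label{eq:feet}
|t_i|\ell_i/m_i+O(\ell_i).
\end{equation}
We set $u_i=\eta\log^+(1/\ell_i)$, also for boundary components, and $\tilde\ell_Y(\lambda)=\ell_Y(\lambda)-\sum_{\partial Y}m_iu_i$.

\begin{lem}\label{lem:trop}
\begin{enumerate}
\item[(A)] There is a function $\Lambda_Y(\pp;\lambda)$, defined and jointly continuous for parameters with non-negative lengths, and homogeneous of degree one in each argument, such that for every hyperbolic metric
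\[
\tilde\ell_Y(\lambda)=\Lambda_Y(\pp;\lambda)+2\sum_{\gamma_i\ \rm interior}m_iu_i+O(\|\lambda\|).
\]
If $\pp$ is the parameter of a ribbon graph $\GG$, then $\Lambda_\Sigma(\pp;\cdot)=\ell_\GG$.
\item[(B)] The function $\tilde\ell_Y(\lambda)$ extends, jointly continuously, to parameters where some boundary lengths vanish and the interior lengths are positive.
\end{enumerate}
\end{lem}

\begin{proof}
(A) We have $\log\cosh a=a+O(1)$ and $\log\sinh a=a-\log^+(1/2a)+O(1)$. By \eqref{eq:seam} and \eqref{eq:self},
\[
2\log\cosh\tfrac h2=H_++u+u'+O(1),\qquad 2\log\sinh\tfrac h2=H_-+u+u'+O(1).
\]
Here $u,u'$ belong to the geodesics containing the two ends, and $H_+\geq0$ and $H_-$ are continuous homogeneous piecewise linear functions of $(a,b,c)$. Likewise
\[
\zeta=\big[a+b-\max\{b,c,\tfrac{a+b+c}2\}\big]_++O(1).
\]
This follows from \eqref{eq:self} if $2a\geq1$; otherwise both $\zeta$ and the bracket lie in $[0,a]$. By \eqref{eq:D},
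\[
D(x,x')=\max\{H_++|x-x'|,\ H_-+|x+x'|\}+u+u'+O(1).
\]
For integral $\lambda$, define $\Lambda_Y$ by \eqref{eq:min}, with $D$ replaced by this maximum, $\zeta$ by the bracket, and the minimum by an infimum. Each segment contributes an error $O(1)$, which gives the estimate.

The function $\Lambda_Y$ is homogeneous in $\pp$, and it is $O(\|\lambda\|)$-Lipschitz in $\pp$ by the bound on $j$. If the lengths in $\pp$ are positive, the estimate shows that $\Lambda_Y(\pp;\lambda)$ differs by $O(\|\lambda\|/\beta)$ from $\beta^{-1}$ times the hyperbolic length for the parameter $\beta\pp$, once $\beta$ is large. So it extends continuously and homogeneously to all $\lambda$. The Lipschitz bound then gives joint continuity up to zero lengths. The last assertion follows by applying the estimate to the surfaces with spine $\beta\GG$.

(B) Let the parameter converge to such a point. If a segment does not end on a shrinking boundary, then $\zeta$ converges and $h$ has a positive limit, so $D$ converges uniformly in $(x,x')$. If it does, we minimise over that endpoint and get $\sinh D=\sinh h\cosh x'$ with $h\to\infty$. Hence $D=h+\log\cosh x'+o(1)$ uniformly, and $h-u-u'$ converges by \eqref{eq:seam} and \eqref{eq:self}. The feet on interior curves move by $o(1+|t_i|/m_i)$. Thus $\tilde\ell_Y$ converges uniformly on $\{\|\lambda\|\leq1\}$.
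\end{proof}

For a combinatorial structure we let $\ell_Y$ and $\tilde\ell_Y$ both mean $\Lambda_Y$. If $\GG$ has parameter $\pp$ and $X_\beta$ is the hyperbolic surface with parameter $\beta\pp$, then
\begin{equation}\label{eq:scale}
\frac{\ell_{X_\beta}}{\beta\,\ell_\GG}\longrightarrow1\quad\text{uniformly on }\MF_\Sigma\setminus\{0\},
\end{equation}
because $\ell_\GG$ is positive on the compact set $\{\|\lambda\|=1\}$.

\begin{lem}\label{lem:cut}
Let $\Gamma\subseteq P$, and let $\lambda_Y$ be the restriction of $\lambda$ to a component $Y$ of $\Sigma\setminus\Gamma$. In both geometries,
\[
\ell_X(\lambda)=\sum_Y\ell_Y(\lambda_Y)+\sum_{\gamma_i\in\Gamma}|t_i|\ell_i+O\Big(\sum_{\gamma_i\in\Gamma}m_i(\eta+\ell_i)\Big).
\]
\end{lem}

\begin{proof}
By rescaling it suffices to treat the hyperbolic case. Consider a segment with an end on $\gamma_i$, at signed distance $x$ from the foot. Formulas \eqref{eq:seam} and \eqref{eq:self} give $\sinh^2\frac h2\geq e^{-\ell_i}$, so by \eqref{eq:D}
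\[
\cosh D(x,x')\geq\Big(1-\frac1{\cosh h}\Big)\cosh x\,\cosh D(0,x')\geq\tfrac23e^{-\ell_i}\cosh x\,\cosh D(0,x').
\]
Together with the triangle inequality this gives $D(x,x')=|x|+D(0,x')+O(1+\ell_i)$. Make this replacement at every end lying on $\Gamma$, in \eqref{eq:min} for $X$ and in \eqref{eq:min} for each $Y$. The corresponding variables $y$ then decouple from the others. A free endpoint contributes $0$, and a crossing of $\gamma_i$ contributes \eqref{eq:feet}. The remaining terms are the same for $X$ and for the union of the $Y$.
\end{proof}

\subsection{Volume of unit balls}

\begin{defn}
Given an ordered pants decomposition, let $\mathcal C_i$ be the set of curves distinct and disjoint from $\gamma_1,\dots,\gamma_{i-1}$, and let $\sys_i=\min_{\mathcal C_i}\ell_X$. The decomposition is \emph{short} for $X$ if $\ell_i<2\sys_i$ for all $i$.
\end{defn}

The pairs of pants on the two sides of $\gamma_i$ have six boundary lengths, counted with repetition. Let $W_i$ be $\eta$ plus their sum, and put $w_i=W_i+u_i$.

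\begin{prop}\label{prop:size}
If $P$ is short for a structure $X$ of either kind, then $\ell_i=O(\eta+\sum_jL_j)$ and
\begin{equation}\label{eq:norm}
\ell_X(\lambda)\asymp\sum_i(w_im_i+\ell_i|t_i|),\qquad\qquad\BB(X)\asymp\prod_i\frac1{\ell_iw_i}.
\end{equation}
\end{prop}

For hyperbolic surfaces without long boundaries, this is the estimate of \cite[Propositions 3.5 and 3.6]{Mir08} and \cite{AHA}; see also \cite[Theorem 6.1]{MT}. The new point is the uniformity in $L$.

\begin{proof}
If $P$ is short for $\GG$, then by \eqref{eq:scale} it is short for $X_\beta$ when $\beta$ is large. So we may assume that $X$ is hyperbolic. The bound on $\ell_i$ follows by induction from the Bers bound, applied to the complement of $\gamma_1,\dots,\gamma_{i-1}$.

Lemma~\ref{lem:cut} with $\Gamma=P$, together with \eqref{eq:seam} and \eqref{eq:self}, gives $\ell_X(\lambda)=\sum|t_i|\ell_i+O(\sum w_im_i)$. Hence \eqref{eq:norm} follows once we know that $\ell_X(\lambda)\gtrsim w_im_i$ for each $i$ and each closed geodesic $\lambda$ which is simple and crosses $\gamma_i$. The collar gives $\ell_X(\lambda)\gtrsim u_im_i$, and it gives the full claim when $W_i$ is bounded. It remains to prove $\ell_X(\lambda)\gtrsim W_im_i$ when $W_i$ exceeds a large constant.

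Put $\delta=1/20$. One of the numbers $R=\delta^jW_i/7$, with $0\leq j\leq N$, is such that no curve of $P$ has length in $[\delta R,R)$. Cut $X$ along the curves of $P$ of length less than $\delta R$. Some pair of pants adjacent to $\gamma_i$ has a boundary of length at least $W_i/7\geq R$. Let $Y$ be the component that contains it.

\emph{(i) Every curve in $Y$ has length greater than $R/2$.} Indeed, it belongs to $\mathcal C_j$, where $\gamma_j$ is the first curve of $P$ that was not cut, and $\ell_j\geq R$.

\emph{(ii) If $K\subset Y$ is a connected graph of length at most $3\delta R$, then the image of $\pi_1(K)$ in $\pi_1(Y)$ lies in a boundary subgroup.} Take a thin regular neighbourhood of $K$ and fill in the complementary discs. The resulting surface has boundary length at most $7\delta R<R/2$. By (i) it is a disc, a boundary-parallel annulus, or isotopic to $Y$. In the last case $\ell(\partial Y)\leq7\delta R$, so the geodesic of length at least $R$ found above is interior to $Y$. Then $Y$ is not a pair of pants, and the Bers bound contradicts (i) since $R$ is large.

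\emph{(iii) Every component of $\lambda\cap Y$ has length at least $\delta R$.} For a closed component this is (i). For a shorter arc, let $K$ be its union with the cut curves containing its ends. The image of $\pi_1(K)$ contains the stabilisers of two distinct boundary lines, which contradicts (ii).

If $\gamma_i$ was cut, then $\lambda\cap Y$ has at least $m_i/2$ components, and (iii) concludes. Otherwise $\gamma_i$ is interior to $Y$. Divide $\gamma_i$ into $O(1)$ arcs of length at most $\delta R$, which is possible as $\ell_i\leq W_i$. Using (iii), divide $\lambda\cap Y$ into at most $2\ell_X(\lambda)/(\delta R)$ such arcs. It suffices to show that an arc $\alpha\subset\lambda$ and an arc $\alpha'\subset\gamma_i$ meet at most twice.

Apply (ii) to $\alpha\cup\alpha'$. The intersection points lift to crossings of one lift of $\alpha$ with lines $\varphi^j\tilde\gamma_i$, where $\varphi$ is a boundary element. These lines are pairwise disjoint and lie at the same positive distance from the axis of $\varphi$. So none of them separates two others, and a geodesic crosses at most two of them.
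\end{proof}

\section{Tails and moments}\label{sec:moments}

\subsection{A partition of unity}

To an ordered pants decomposition we assign the weight
\begin{equation}\label{eq:chi}
\prod_{i=1}^N\frac{[2\sys_i-\ell_i]_+}{\sum_{\gamma\in\mathcal C_i}[2\sys_i-\ell_X(\gamma)]_+},
\end{equation}
which is positive exactly when the decomposition is short. Let $\chi_P(X)$ be the sum of these weights over the orderings of $P$. Summing \eqref{eq:chi} over $\gamma_N$, then over $\gamma_{N-1}$, and so on, we get $\sum_P\chi_P=1$. By \eqref{eq:unfold}, for $f\geq0$ on either moduli space,
\begin{equation}\label{eq:int}
\int f\,\dd\mu=\sum_{[P]}c_P\int_{\substack{\ell_1<\dots<\ell_N\\ \theta\in[0,1]^N}}\chi_P\,f\,\prod_i\ell_i\,\dd\ell_i\,\dd\theta_i.
\end{equation}

We shall use the following observation twice.
\begin{quote}
$(\ast)$ Suppose that \eqref{eq:norm} holds and that $\ell_i\leq3\ell_j$ for $j>i$. Then the curves of $\mathcal C_i$ of length at most $2\ell_i$ have bounded Dehn--Thurston coordinates.
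\end{quote}
Indeed, such a curve has $m_j=t_j=0$ for $j<i$, while $w_j\geq\ell_j\geq\ell_i/3$ for $j\geq i$.

\begin{lem}\label{lem:criterion}
Suppose that each $\gamma_i$ satisfies one of the following: it bounds a pair of pants having a boundary of length at least $12\ell_i$; or $X$ is hyperbolic and $\ell_i\leq1/2$. Then $\chi_P(X)\gtrsim1$.
\end{lem}

\begin{proof}
Consider an essential simple arc of length $h$ in a hyperbolic pair of pants, with ends on boundaries of lengths $\ell,\ell'$. By concatenating paths, every boundary has length at most $2h+\ell+\ell'$. Let $M_i$ be the longest boundary length of the pants adjacent to $\gamma_i$. Summing over segments gives $\ell_X(\lambda)\geq\sum_im_i(M_i/4-\ell_i)$. This passes to ribbon graphs by \eqref{eq:scale}.

In the hyperbolic case the collars also give $\ell_X(\lambda)\geq\sum_{\ell_i\leq1/2}3m_i\ell_i$, and we average the two inequalities. In both cases we obtain $\ell_X(\lambda)\geq\sum_im_i\ell_i$. If $P$ is ordered by increasing length, it follows that $\ell_i=\sys_i$ for all $i$. By Proposition~\ref{prop:size} and $(\ast)$, each denominator in \eqref{eq:chi} is $O(\sys_i)$.
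\end{proof}

\subsection{Degenerations}

\begin{defn}
Fix $P$. A sequence of structures of the same kind is \emph{regular} if the $\theta_i$ converge and the ratio of any two of the following numbers converges in $[0,\infty]$: the $L_j$, the $\ell_i$ and, in the hyperbolic case, $1$ and the $1+u_i$.
\end{defn}

\begin{prop}\label{prop:limit}
Along a regular sequence $\chi_P$ converges. If its limit is positive, then $\BB\cdot\prod_i\ell_iw_i$ converges in $\RR_+$. The limits depend only on the kind of structure and on the limits of the $\theta_i$ and of the ratios.
\end{prop}

\begin{proof}
Let $\mathcal N(\hat m,\hat t)$ be the length of the foliation with coordinates $m_i=\hat m_i/w_i$ and $t_i=\hat t_i/\ell_i$. We first show that $\mathcal N$ converges uniformly on compact sets. Let $\Gamma$ be the set of curves of $P$ with $(\eta+\ell_i)/w_i\to0$. Lemma~\ref{lem:cut} gives
\begin{equation}\label{eq:N}
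\mathcal N(\hat m,\hat t)=\sum_Y\tilde\ell_Y(\lambda_Y)+\sum_{\gamma_i\in\Gamma}\Big(\frac{2u_i}{w_i}\hat m_i+|\hat t_i|\Big)+o(1).
\end{equation}
The second sum converges.

For a component $Y$, let $R_Y$ be $\eta$ plus the total length of $\partial Y$ and of the curves of $P$ inside $Y$. If $\gamma_i\notin\Gamma$, then $w_i/\ell_i$ is bounded. Indeed, in the hyperbolic case $\ell_i\to0$ would force $u_i\to\infty$, hence $\gamma_i\in\Gamma$. So each interior curve of $Y$ dominates, up to a constant, $\eta$ and all the boundary lengths of the adjacent pants. As $Y$ is connected, $R_Y/\ell_i$ and $R_Y/w_i$ are bounded for its interior curves.

If $\gamma_i\subset\partial Y$, the adjacent pair of pants in $Y$ is either $Y$ itself or is bounded by an interior curve. So $R_Y/w_i$ is bounded in this case too. By regularity all these ratios converge. Therefore $R_Y\lambda_Y$ converges, uniformly for bounded $(\hat m,\hat t)$, and so does $\pp_Y/R_Y$, where $\pp_Y$ is the parameter of $Y$.

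If the structures are combinatorial or $R_Y\to\infty$, Lemma~\ref{lem:trop}(A) gives
\[
\tilde\ell_Y(\lambda_Y)=\Lambda_Y(\pp_Y/R_Y;R_Y\lambda_Y)+o(1),
\]
which converges. Otherwise $\pp_Y$ and $\lambda_Y$ converge, the interior lengths have positive limits, and Lemma~\ref{lem:trop}(B) applies. This proves that $\mathcal N$ converges to some $\mathcal N_\infty$.

If $\chi_P$ vanishes eventually, there is nothing more to prove. Otherwise Proposition~\ref{prop:size} shows that $\mathcal N_\infty\asymp\|\cdot\|$. By homogeneity, \eqref{eq:norm} then holds for all late terms, and the volume of $\{\mathcal N\leq1\}$ converges in $\RR_+$. Up to a fixed factor, this volume is $\BB\cdot\prod\ell_iw_i$.

Now take an ordering of $P$ which is short for infinitely many terms; the other orderings have weight eventually zero. Then eventually $\ell_i\leq3\ell_j$ for $j>i$. By $(\ast)$, only a fixed finite list of curves $\gamma$ matters in the $i$-th factor of \eqref{eq:chi}. For each of them,
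\[
\ell_X(\gamma)/\ell_i=\mathcal N\big((m_jw_j/\ell_i)_j,\,(t_j\ell_j/\ell_i)_j\big)
\]
converges in $(0,\infty]$, because the arguments converge in $[-\infty,\infty]$ and do not all tend to $0$. Hence \eqref{eq:chi} converges. The last assertion follows by interlacing two sequences.
\end{proof}

\subsection{Main results}\label{sec:main}

From now on constants may depend on $L$ and $s$. Given a system $I$, an \emph{inner pair of pants} is a component of $\Sigma\setminus I$ which is a pair of pants disjoint from $\partial\Sigma$. Let $I^\circ\subseteq I$ consist of the curves with an inner pair of pants on both sides, and put
\[
r(I)=\#I+\#I^\circ,\qquad\kappa_s(I)=s\,r(I)-2\,\#I.
\]
When the curves of $I$ shrink by a factor $\epsilon$, the measure is multiplied by $\epsilon^{2\#I}$, and \eqref{eq:norm} is multiplied by roughly $\epsilon^{-r(I)}$. The ratio $2\#I/r(I)$ is the counterpart of the exponent attached to a subgraph in \cite[Section 3.2]{BCDGW}.

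We call $I$ \emph{dominant} if it maximises $\kappa_s$ among all systems, the empty one included. A chain $I^0\subsetneq\dots\subsetneq I^\nu$ has \emph{length} $\nu$. It is \emph{accessible} if every component of every $\Sigma\setminus I^j$ is a pair of pants or meets $\partial\Sigma$.

\begin{prop}\label{prop:dominant}
Assume $s<2$ or $s=s^*$. The maximum of $\kappa_s$ is $\kappa(s)$, and the greatest length of a chain of dominant systems is $\nu(s)$, as given by \eqref{eq:kappa} and \eqref{eq:nu}. In particular they equal $0$ and $\nu^*$ at $s=s^*$. Some chain of that length is accessible. If $s<s^*$, only the empty system is dominant.
\end{prop}

We postpone the proof to Section~\ref{sec:dominant}. The next lemma will show that the leading constants do not vanish.

\begin{lem}\label{lem:positive}
Let $I^0\subsetneq\dots\subsetneq I^\nu$ be accessible, with $I^0=\varnothing$ in the combinatorial case, and let $I^{\nu+1}=P$ be a pants decomposition containing $I^\nu$. There are integers $e_i\geq1$ with the following property. Give length $1/4$ to the curves of $I^0$, and length $13^{-e_i}R_{j+1}$ to $\gamma_i\in I^{j+1}\setminus I^j$. Here $R_{\nu+1}$ is the shortest boundary length and the ratios $R_{j+1}/R_j$ are large. Then $\chi_P\gtrsim1$ for all twists, and this persists if each $\ell_i$ is changed by at most one percent.
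\end{lem}

\begin{proof}
For $\gamma_i\in I^{j+1}\setminus I^j$, let $e_i$ be the least number of pairs of pants crossed by a path from $\partial\Sigma$ to $\gamma_i$ in $\Sigma\setminus I^j$. It is finite by accessibility. A minimal path enters its last pair of pants through $\partial\Sigma$, through a curve outside $I^{j+1}$, or through a curve of $I^{j+1}\setminus I^j$ with exponent $e_i-1$. In each case that boundary has length at least $13\ell_i$, so Lemma~\ref{lem:criterion} applies.
\end{proof}

We now decompose the integrals according to the gaps between consecutive lengths, as with Hepp's sectors for Feynman integrals \cite{Hepp}. In a term of \eqref{eq:int}, put $I_j=\{\gamma_1,\dots,\gamma_j\}$ and $r_j=r(I_j)$. By Proposition~\ref{prop:size} we can choose $A>1$, locally constant in $L$, such that $\chi_P=0$ unless $\ell_N\leq A\beta$. Here $\beta\geq1$, and $\beta=1$ in the combinatorial case. We set $\ell_{N+1}=A\beta$.

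\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Put $z_j=\log(\ell_{j+1}/\ell_j)\geq0$ for $1\leq j\leq N$. The number $W_i$ is comparable to the longest boundary of the pants adjacent to $\gamma_i$. Moreover $\gamma_i\in I_j^\circ$ exactly when all these boundaries belong to $I_j$. Hence
\begin{equation}\label{eq:sector}
\ell_i=A\exp\Big(-\sum_{j:\,\gamma_i\in I_j}z_j\Big),\qquad W_i\asymp\exp\Big(-\sum_{j:\,\gamma_i\in I_j^\circ}z_j\Big).
\end{equation}
Let $v_j=r_jz_j$ and $T=\sum_jv_j$, and write $\BB=\psi e^T$. By Proposition~\ref{prop:size}, $\psi\asymp1$ wherever $\chi_P>0$. Put $\epsilon_j=2j/r_j-s^*$, which is non-negative by Proposition~\ref{prop:dominant}. Then
\[
\prod_i\ell_i\,\dd\ell_i=\frac{A^d}{\prod_jr_j}\,e^{-s^*T}e^{-\epsilon\cdot v}\,\dd v.
\]
The set $J=\{j\mid\epsilon_j=0\}$ indexes the non-empty dominant systems among the $I_j$. As the empty system is also dominant, $\#J\leq\nu^*$.

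Fix $\theta$ and $v_{J^c}$, and let the $v_j$ with $j\in J$ tend to infinity. This is a regular degeneration. By Proposition~\ref{prop:limit}, $\chi_P$ tends to a limit $\chi_\infty$, and $\psi$ tends to a limit $\psi_\infty$ if $\chi_\infty>0$.

Substitute $T=\log x+y$, and let $\Delta_T$ be the simplex $\{v\geq0\mid\sum v_j=T\}$. The contribution of $P$ to $x^{s^*}\mu_{\rm K}(\BB>x)$ is
\[
\frac{c_PA^d}{\prod_jr_j}\int\dd\theta\int\dd y\;e^{-s^*y}\int_{\Delta_{\log x+y}}\chi_P\,\mathbf 1_{\psi>e^{-y}}\,e^{-\epsilon\cdot v}\,\dd v.
\]
The integrand vanishes unless $y\geq-O(1)$. By Lemma~\ref{lem:simplex}, the inner integral is $O((\log x+|y|)^{\nu^*-1})$. For almost every $(y,\theta,v_{J^c})$, either $\chi_\infty=0$ or $\psi_\infty\neq e^{-y}$, so that $\chi_P\mathbf 1_{\psi>e^{-y}}$ converges. Lemma~\ref{lem:simplex} and dominated convergence now give the tail asymptotic, with
\begin{equation}\label{eq:C}
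C_{g,n}(L)=\frac{A^d}{s^*(\nu^*-1)!}\sum_{[P]:\ \#J=\nu^*}\frac{c_P}{\prod_jr_j}\int\chi_\infty\,\psi_\infty^{s^*}\,e^{-\epsilon\cdot v}\,\dd v_{J^c}\,\dd\theta.
\end{equation}

Apply Lemma~\ref{lem:positive} to an accessible chain of length $\nu^*$; such a chain starts with $\varnothing$. For at least one ordering of $P$, we get $\#J=\nu^*$ and $\chi_\infty>0$ on a set of positive measure. So $C_{g,n}(L)>0$. Proposition~\ref{prop:limit} allows $L$ to vary, so a diagonal argument shows that the integrand of \eqref{eq:C} is continuous in $L$. It is dominated locally uniformly in $L$, hence $C_{g,n}$ is continuous.

Finally, $\BB$ is bounded below by Proposition~\ref{prop:size}, and $\mu_{\rm K}$ is finite. This settles $s\leq0$. For $s>0$ the remaining statements follow from $\int\BB^s\dd\mu_{\rm K}=\int_0^\infty sx^{s-1}\mu_{\rm K}(\BB>x)\,\dd x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}, parts (A) and (B)]
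Split each term of \eqref{eq:int} according to the number $j_0\in\{0,\dots,N\}$ of curves of length less than $1$. Put $z_{j_0}=\log\ell_{j_0+1}$ and $z_j=\log(\ell_{j+1}/\ell_j)$ for $j_0<j\leq N$. Then $z=(z_{j_0},\dots,z_N)$ ranges over $\Delta_T$, where $T=\log(A\beta)$. As in \eqref{eq:sector},
\[
\prod_{i>j_0}\ell_i=(A\beta)^N\exp\Big(-\sum_jj\,z_j\Big),\qquad\prod_{i=1}^NW_i\asymp\beta^N\exp\Big(-\sum_j\#I_j^\circ\,z_j\Big).
\]
Also $w_i=W_i$ for $i>j_0$, and $1\leq w_i/W_i\leq1+u_i$ for $i\leq j_0$. Proposition~\ref{prop:size} therefore gives
\begin{equation}\label{eq:hypsector}
\beta^{d(s-1)}\chi_P\,\BB^s\prod_i\ell_i\,\dd\ell_i=F\,\exp\Big(\sum_j\kappa_s(I_j)z_j\Big)\dd z\prod_{i\leq j_0}\ell_i^{1-s}(1+u_i)^{|s|}\,\dd\ell_i
\end{equation}
with $F$ bounded. The last product is integrable on $(0,1)^{j_0}$ because $s<2$.

Put $\epsilon_j=\kappa(s)-\kappa_s(I_j)\geq0$, so that the exponential equals $(A\beta)^{\kappa(s)}e^{-\epsilon\cdot z}$. The set $J=\{j\geq j_0\mid\epsilon_j=0\}$ has at most $\nu(s)+1$ elements. Fix $\theta$, $\ell_1,\dots,\ell_{j_0}$ and $z_{J^c}$, and let the $z_j$ with $j\in J$ tend to infinity. This degeneration is regular, so $F$ has a limit $F_\infty$ by Proposition~\ref{prop:limit}. Lemma~\ref{lem:simplex} and dominated convergence show that $\beta^{-\kappa(s)}(\log\beta)^{-\nu(s)}Z_\beta(s)$ tends to
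\[
\frac{A^{\kappa(s)}}{\nu(s)!}\sum_{\substack{[P],\,j_0\\ \#J=\nu(s)+1}}c_P\int F_\infty\,e^{-\epsilon\cdot z}\,\dd z_{J^c}\,\dd\theta\prod_{i\leq j_0}\ell_i^{1-s}(1+u_i)^{|s|}\,\dd\ell_i.
\]
This is positive by Lemma~\ref{lem:positive}, applied to an accessible chain of length $\nu(s)$, with $j_0=\#I^0$. This proves (B).

If $s<s^*$, only the terms with $j_0=0$ and $J=\{0\}$ remain. In that limit the parameter is $\beta\pp$ with $\pp$ fixed. For almost every $\pp$, \eqref{eq:scale} shows that $\beta^d\BB$ and $\chi_P$ tend to their values at the ribbon graph with parameter $\pp$. The limit is thus the right side of \eqref{eq:int} for $f=(\BB^{\comb}_{g,n})^s$, which proves (A).
\end{proof}

\subsection{The dominant systems: proof of Proposition~\ref{prop:dominant}}\label{sec:dominant}

Let $p$ be the number of inner pairs of pants of $I$. Let $b$ be the number of curves with an inner pair of pants on exactly one side, and $f$ the number of those with none. Then $3p=2\#I^\circ+b$, and so
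\[
\kappa_s(I)=\sigma p-b-(2-s)f.
\]
Assume first $s<2$ and $I\neq\varnothing$. Since $\partial\Sigma\neq\varnothing$, we have $b+f\geq1$. Thus $\kappa_s(I)<0$ if $s\leq1$ or $p=0$, and we may suppose $0<\sigma<3$ and $p\geq1$. Erasing the $f$ curves does not change the inner pairs of pants, so a dominant system has $f=0$.

Assume $f=0$, and let $Y$ range over the components of $\Sigma\setminus I$ that are not inner pairs of pants. Say that $Y$ has genus $g_Y$ and $b_Y\geq1$ boundary curves in $I$. These components contain all of $\partial\Sigma$, so additivity of the Euler characteristic gives
\[
\kappa_s(I)=(2g-2)\sigma+\sum_Ye(Y),\qquad e(Y)=(2-2g_Y-b_Y)\sigma-b_Y.
\]
If $(g_Y,b_Y)=(0,1)$, we call $Y$ a \emph{cap}. It contains at least two components of $\partial\Sigma$, and $e(Y)=\sigma-1$. For $(g_Y,b_Y)=(0,2)$ and $(1,1)$, the values are $-2$ and $-\sigma-1$. All other values are less than $-\sigma-1$. In particular, if $Y$ is not a cap then $e(Y)<-1<\min\{0,\sigma-1\}$.

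Say that $I$ has \emph{type $j$} if there are $j$ caps and no other $Y$. Then $I$ has $3g-3+2j$ curves, and
\[
\kappa_s(I)=(2g-2)\sigma+j(\sigma-1).
\]
Two systems of the same type are never strictly nested.

\paragraph{The case $g\geq1$, $n\geq2$.}
The types $j=1,\dots,k$ exist, and by the above any other $I$ has a smaller exponent than one of them. They can be realised in one accessible chain, by repeatedly splitting a cap into an inner pair of pants and two caps, one of which contains two components of $\partial\Sigma$. The best type is $1$ if $\sigma<1$ and $k$ if $\sigma>1$. All types tie at $\sigma=1$, with exponent $2g-2$.

We now compare with $\kappa_s(\varnothing)=0$. For $g\geq2$, the empty system is dominant up to $\sigma=1/(2g-1)$, where it ties with type $1$. At $\sigma=1$ the longest chain has length $k-1$. For $g=1$, the empty system is dominant up to $\sigma=1$, where it ties with all $k$ types.

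\paragraph{The case $g=0$.}
A system with $j$ caps has exponent at most $(j-2)\sigma-j$, with equality only if it has type $j$. This bound is negative if $\sigma\leq1$ or $j\leq3$. So for $n\leq7$ only the empty system is dominant. For $n\geq8$ its only competitor is type $k$, which exists, and the two tie at $\sigma=k/(k-2)$.

\paragraph{The case $n=1$.}
There are no caps. If $g=1$, all non-empty systems have negative exponent. If $g\geq2$, the best ones have a single $Y$, with $(g_Y,b_Y)=(1,1)$ or $(0,2)$. They have $N-2$ and $N$ curves respectively, and exponents $(2g-3)\sigma-1$ and $(2g-2)\sigma-2$. A system of the first kind extends to one of the second kind, and the resulting chain is accessible.

The first kind is better for $\sigma<1$ and the second for $\sigma>1$. The first kind ties with the empty system at $\sigma=1/(2g-3)$. For $g=2$ all three tie at $\sigma=1$.

\medskip
This proves the proposition for $s<2$. It remains to treat $s=s^*=2$, where $\kappa_2\leq0$ by continuity. In these cases $\Sigma$ has a pants decomposition in which every pair of pants meets $\partial\Sigma$. All its subsets have $\kappa_2=0$, and they contain an accessible chain of length $N$. No chain is longer. \hfill$\square$

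\subsection{The second moment: proof of Theorem~\ref{thm:hyp}, parts (C) and (D)}

In \eqref{eq:int} we may drop the condition $\ell_1<\dots<\ell_N$ and divide by $N!$. On the region where all $\ell_i\leq1/2$, we have $\chi_P\gtrsim1$ by Lemma~\ref{lem:criterion}. Since $\int_0^{1/2}\ell^{1-s}(\log1/\ell)^{-s}\dd\ell$ diverges for $s>2$, part (D) follows from \eqref{eq:norm}.

For $s=2$, the integrand is comparable to $\chi_P\prod_i\dd\ell_i/(\ell_iw_i^2)$. Call $\gamma_i$ \emph{outer} if it bounds a pair of pants meeting $\partial\Sigma$, and let $q(P)$ be the number of outer curves.
\begin{itemize}
\item If $\gamma_i$ is not outer, we use $w_i\geq1+\ell_i+u_i$, which gives a majorant integrable on $\RR_+$.
\item If $\gamma_i$ is outer, then $w_i\gtrsim\beta+u_i$. The range $1\leq\ell_i\leq A\beta$ contributes $O(\beta^{-2}\log\beta)$. In the range $\ell_i<1$, the substitution $\ell_i=e^{-\beta v_i}$ gives the majorant $\beta^{-1}(1+v_i)^{-2}\dd v_i$.
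\end{itemize}
Fix $\theta$, the $v_i$ and the other lengths, and let $\beta\to\infty$. This degeneration is regular. Moreover $w_i/\beta$ has a positive finite limit if $\gamma_i$ is outer, and $w_i$ has one otherwise. By Proposition~\ref{prop:limit} and dominated convergence, $\beta^{q(P)}$ times the contribution of $P$ to $\int\BB^2\dd\mu_{\rm WP}$ converges. The limit is positive, because of the region where all $\ell_i\leq1/2$.

It remains to check that $\min_Pq(P)=q_{g,n}$. If every pair of pants meets $\partial\Sigma$, then $q(P)=N$. Otherwise, consider a component of the union of the pairs of pants meeting $\partial\Sigma$, made of $p$ of them. It contains at most $2p$ components of $\partial\Sigma$. It has at least $p-1$ interior curves and at least one curve of $P$ on its boundary. Hence $q(P)\geq\min\{N,\lceil n/2\rceil\}$ in all cases.

For $n\geq2$ this bound is attained. If $g=0$ and $n\leq5$, any $P$ will do. Otherwise we cut off the boundary components in pairs, with one triple if $n$ is odd. For $n=1$, there is one outer curve if $g=1$, and there are two if $g\geq2$. \hfill$\square$

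\subsection{Some explicit constants}

\begin{prop}\label{prop:constants}
Let $n=2k$, with $g\geq1$ or $k\geq4$. Put
\[
\rho=\frac{(6g-6+2k)!}{(6g-6+4k)!},\qquad H_s(L)=\sum_{\pi}\ \prod_{\{i,j\}\in\pi}\max\{L_i,L_j\}^{-s},
\]
where $\pi$ ranges over the partitions of $\{1,\dots,n\}$ into pairs. For $\max\{\frac43,s^*_{g,n}\}<s<2$,
\[
\int_{\MM_{g,n}(\beta L)}\BB_{g,n}^s\,\dd\mu_{\rm WP}\sim\frac{(2^k\rho)^sH_s(L)}{\beta^{ks}}\int_{\RR_+^k}\prod_ib_i^{1-s}\dd b_i\int_{\MM_{g,k}(b)}\BB_{g,k}^s\,\dd\mu_{\rm WP}.
\]
For the second moment, with $\MM_{g,k}(0)$ the moduli space of surfaces with cusps,
\[
\int_{\MM_{g,n}(\beta L)}\BB_{g,n}^2\,\dd\mu_{\rm WP}\sim\frac{\rho^2H_1(L)}{\beta^k}\int_{\MM_{g,k}(0)}\BB_{g,k}^2\,\dd\mu_{\rm WP}.
\]
For $n=2$ and $s=s^*_{g,2}$,
\[
C_{g,2}(L)=\frac{(2\rho)^sH_s(L)}{6g-2}\int_{\MM^{\comb}_{g,1}(1)}(\BB^{\comb}_{g,1})^s\,\dd\mu_{\rm K}.
\]
\end{prop}

\begin{proof}
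By the last two subsections, in each case only those $P$ contribute which contain a system $\Gamma$ cutting off $k$ pairs of pants, each with two components of $\partial\Sigma$. The orbits of such systems correspond to the partitions $\pi$. Let $b_i$ be the lengths of the curves of $\Gamma$, let $M_i$ be the larger of the two corresponding entries of $L$, and let $X'$ be the remaining surface, of type $(g,k)$.

In the degenerations that give the leading term, $\Gamma$ is the system appearing in \eqref{eq:N}. By \eqref{eq:self}, the length function is asymptotic to
\[
\ell_{X'}(\lambda')+\sum_{\gamma_i\in\Gamma}\big((\tfrac12\beta M_i+2u_i)\,m_i+b_i|t_i|\big),
\]
where $\lambda'$ collects the coordinates interior to $X'$. The Thurston measure of $\Sigma$ is that of $X'$ multiplied by $2^{-k}\prod_\Gamma\dd m_i\dd t_i$. Since $d!\,\BB(X)=\int e^{-\ell_X}\dd\mu_{\rm Th}$, we obtain
\[
\BB(X)\sim\rho\,\BB(X')\prod_{\gamma_i\in\Gamma}\frac1{b_i(\frac12\beta M_i+2u_i)}.
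\]

By \eqref{eq:norm}, the curves crossing $\Gamma$ become infinitely longer than any fixed curve of $X'$. So all short decompositions eventually contain $\Gamma$, and the limits of the $\chi_P$ form a partition of unity indexed by the pants decompositions of $X'$. We may therefore apply \eqref{eq:unfold} backwards on $X'$, and it remains to integrate against $\prod b_i\dd b_i$.

In the first case $u_i$ is negligible compared with $\beta$. In the second case $b_i\to0$, and we use the identity $\int_0^\infty(\frac12\beta M+2u)^{-2}\dd u=1/(\beta M)$. In the third case $\beta=1$ and $u_1=0$, and we rescale $X'$ to have boundary length $1$. The measure becomes $b^{6g-3}\dd b\,\dd\mu_{\rm K}$ and the function becomes $2\rho\,\BB(X')/(Mb^{6g-3})$. Integrating over the $b$ for which it exceeds $x$ gives the constant, as $s^*_{g,2}=\frac{6g-2}{6g-3}$.
\end{proof}

\appendix
\section{An integration lemma}\label{app}

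Let $\Delta_T$ be the set of vectors $v$, with a fixed finite number of non-negative coordinates, whose sum is $T$. We give it the Lebesgue measure obtained by omitting any one coordinate.

\begin{lem}\label{lem:simplex}
Let $\epsilon_j\geq0$, let $J=\{j\mid\epsilon_j=0\}$, and put $\nu=\#J-1$. Let $F$ be a bounded measurable function on the orthant and $\mathcal I(T)=\int_{\Delta_T}F(v)e^{-\epsilon\cdot v}\dd v$. If $J=\varnothing$, then $\mathcal I(T)$ decays exponentially. Otherwise $\mathcal I(T)=O((1+T)^\nu)$. The constants depend only on $\epsilon$ and $\sup|F|$.

Suppose moreover that $J\neq\varnothing$ and that, for almost every $v_{J^c}$, we have $F(v)\to F_\infty(v_{J^c})$ as $\min_{j\in J}v_j\to\infty$. Then
\[
\lim_{T\to\infty}T^{-\nu}\,\mathcal I(T)=\frac1{\nu!}\int F_\infty(v_{J^c})\,e^{-\epsilon\cdot v}\,\dd v_{J^c}.
\]
\end{lem}

\begin{proof}
If $J=\varnothing$, the integrand is $O(e^{-T\min\epsilon_j})$ and $\Delta_T$ has polynomial volume. Otherwise write $v_J=T'\omega$, where $T'=T-\sum_{j\notin J}v_j$ and $\omega$ lies in the standard $\nu$-simplex, of volume $1/\nu!$. Then
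\[
\mathcal I(T)=\int_{T'>0}(T')^\nu\,e^{-\epsilon\cdot v}\Big(\int F\,\dd\omega\Big)\dd v_{J^c},
\]
which gives the bound. Almost every $\omega$ has positive coordinates, so the limit follows by dominated convergence.
\end{proof}

\end{document}
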